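\documentclass[preprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage[linktoc=all]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mn}{{\mu\nu}}

\begin{document}
\title{No stable static solitons in conformal and (A)dS galileon theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-mode argument against galileon solitons fails for the conformal and (A)dS galileons, whose fluctuations feel a potential. We close this gap in four dimensions for arbitrary values of all five couplings. On flat and anti-de Sitter space, every bounded static solution with uniformly positive kinetic and gradient terms is constant, in both the DBI theories and their limits. This excludes lumps, strings, bubbles and domain walls, without assuming symmetry or finite energy. On de Sitter space, every regular, stable static solution is a symmetry image of a vacuum. The main ingredient is an algebraic lemma which gives the galileon equations a comparison principle on each ghost-free, gradient-stable branch. We also show that adding a potential cannot stabilize a lump in flat space, and we solve exactly for the fluctuations of solitons moving at the speed of light. The conformal ones, previously reported to be unstable, are linearly stable.
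\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A soliton is held together by the non-linearities of its own field equation. For a canonical scalar in two or more spatial dimensions, Derrick's theorem \cite{Derrick} shows that a potential cannot do this stably, so it is natural to turn to derivative interactions. The galileons \cite{NRT} are attractive candidates, because their higher-derivative interactions can be large while the equation of motion remains of second order. They belong to a larger family, obtained from a probe brane in a maximally symmetric bulk \cite{dRT,GHT}, which includes the DBI, conformal, de Sitter (dS) and anti-de Sitter (AdS) galileons.

Endlich, Hinterbichler, Hui, Nicolis and Wang \cite{Endlich} showed that the original galileon has no stable static soliton. Its fluctuations carry only gradient energy, so the translational zero mode forces that energy to be negative somewhere. Carrillo Gonz\'alez, Masoumi, Solomon and Trodden \cite{CMST} extended this argument to the DBI and covariant galileons. They found that it gives no information on the conformal and (A)dS galileons, or on their DBI versions, because the fluctuation energy then contains a potential. They also observed that a bubble in the $\mathbb Z_2$-symmetric (A)dS theories would contain a ghost. Solitons have been studied with several galileons \cite{PSZ}, and radial solutions of multi-field (A)dS galileons have been examined recently \cite{GGHT}. To our knowledge, the single-field question left open in Ref.~\cite{CMST} has remained open.

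Here we answer it. Call a static solution \emph{healthy} if the kinetic and gradient terms of its fluctuations are strictly positive. For arbitrary couplings we prove the following.
\begin{itemize}
\item In the six theories on flat space and AdS, a bounded, uniformly healthy static solution is constant (Theorem~\ref{th:main}). No fall-off is required, and nothing is assumed about the potential felt by the fluctuations. Even solitons with only a slow, tachyonic instability are therefore absent.
\item In the four theories on dS, a regular healthy static solution is a symmetry image of a vacuum (Theorem~\ref{th:dS}). In one of the four we need the further assumption that fluctuations grow no faster than they do in the vacuum.
\end{itemize}

The proofs use maximum principles. The difficulty is that a galileon equation is elliptic only on part of its solution set. Comparison and Liouville theorems for equations of this kind are usually proved on an admissible cone, on the branches of a hyperbolic polynomial, or under sign conditions on the coefficients \cite{CNS,CHLP,GZ,LNW}. General galileon couplings satisfy none of these hypotheses. Our main new step, Lemma~\ref{lem:branch}, shows that in four dimensions connectedness of the branch is enough. The closest precedent in the galileon literature is the continuity argument of Nicolis and Rattazzi \cite{NR}, who followed the eigenvalues of the kinetic matrix in the cubic theory.

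We review the theories in Sec.~\ref{sec:primer} and develop two substitutes for the zero-mode argument in Sec.~\ref{sec:tools}. Section~\ref{sec:nogo} contains the no-go theorems. Sections~\ref{sec:pot} and \ref{sec:move} treat the two other possibilities explored in Ref.~\cite{CMST}, an added potential and motion at the speed of light. We conclude in Sec.~\ref{sec:concl}.

\section{Galileon equations and their fluctuations}\label{sec:primer}

The field $\pi$ lives on a fixed four-dimensional spacetime of curvature $k=0,\pm1$, with all curvature radii set to one. We use static coordinates,
\begin{equation}
g_\mn\ud x^\mu\ud x^\nu=-N^2\ud t^2+\ud\mathbf x^2+k\frac{(\mathbf x\cdot\ud\mathbf x)^2}{N^2},\qquad N^2=1-k|\mathbf x|^2,
\end{equation}
in which $\det g=-1$. For $k=1$ they cover the static patch $|\mathbf x|<1$.

Each theory has five Lagrangians. As recalled in Appendix~\ref{app}, a general combination of them has the equation of motion
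\begin{equation}
\mathcal E\equiv f(\pi)^4F(\lambda)=0,\qquad F(\lambda)=\sum_{n=0}^4c_n\,e_n(\lambda_0,\lambda_1,\lambda_2,\lambda_3).\label{eom}
\end{equation}
The $c_n$ are arbitrary real constants, the $e_n$ are the elementary symmetric polynomials, and the $\lambda_a$ are the eigenvalues of $S^\mu{}_\nu=\hat g^{\mu\sigma}S_{\sigma\nu}$. For the six DBI theories,
\begin{equation}
\hat g_\mn=f^2g_\mn+\nabla_\mu\pi\nabla_\nu\pi,\qquad
S_\mn=\gamma\Big(\nabla_\mu\nabla_\nu\pi-ff'g_\mn-2\frac{f'}{f}\nabla_\mu\pi\nabla_\nu\pi\Big),\label{SDBI}
\end{equation}
where $\gamma=(1+(\nabla\pi)^2/f^2)^{-1/2}$. The four limiting theories have $\gamma=1$, $\hat g=f^2g$, and
\begin{align}
S_\mn&=\nabla_\mu\nabla_\nu\pi+k\pi g_\mn&&\text{(flat, AdS and dS galileons)},\label{Sgal}\\
S_\mn&=\partial_\mu\partial_\nu\pi+\partial_\mu\pi\partial_\nu\pi-\tfrac12(\partial\pi)^2\eta_\mn&&\text{(conformal galileon)}.\label{Sconf}
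\end{align}
A constant field $\pi=p$ has $S^\mu{}_\nu=s(p)\delta^\mu_\nu$, and we call it a vacuum if it solves Eq.~\eqref{eom}. The functions $f$ and $s$ are listed below. Fields take values where $f>0$.
\begin{center}
\begin{tabular}{l|c|c|c}
theory & $k$ & $f(\pi)$ & $s(p)$\\ \hline
galileon and DBI & $0$ & $1$ & $0$\\
conformal & $0$ & $e^{-\pi}$ & $0$\\
conformal DBI & $0$ & $e^{-\pi}$ & $1$\\
AdS & $-1$ & $1$ & $-p$\\
AdS DBI & $-1$ & $\cosh\pi$ & $-\tanh p$\\
dS & $1$ & $1$ & $p$\\
dS DBI, in M$_5$, AdS$_5$ or dS$_5$ & $1$ & $\pi$, $\sinh\pi$ or $\sin\pi$ & $-f'(p)/f(p)$
\end{tabular}
\end{center}

The linearization of any second-order Euler--Lagrange equation is formally self-adjoint, so a fluctuation $\varphi$ obeys
\begin{equation}
\nabla_\mu(Z^\mn\nabla_\nu\varphi)-U\varphi=0,\qquad Z^\mn=\frac{\partial\mathcal E}{\partial(\nabla_\mu\nabla_\nu\pi)}.\label{lin}
\end{equation}
On a static background $S^\mu{}_\nu$ is block diagonal and has real eigenvalues, with $\lambda_0=S^t{}_t$. In a $\hat g$-orthonormal eigenframe,
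\begin{equation}
Z^\mn=f^4\gamma\,\mathrm{diag}(-F_0,F_1,F_2,F_3),\qquad F_a\equiv\partial F/\partial\lambda_a .
\end{equation}
Thus $F_0<0$ signals a ghost and $F_i<0$ a negative gradient energy, while at $F_a=0$ the quadratic action degenerates. A static solution is \emph{healthy} if all $F_a>0$ everywhere. It is \emph{uniformly healthy} if all $F_a\geq\delta$ for some $\delta>0$. The eigenvalues of a healthy solution lie in
\begin{equation}
\Gamma=\{\lambda\in\mathbb R^4:\ F(\lambda)=0,\ F_a(\lambda)>0\ \text{for all }a\}.
\end{equation}
This is a smooth hypersurface, and we call its connected components \emph{branches}.

With $W=-Z^{tt}$, Eq.~\eqref{lin} on a static background reads $W\partial_t^2\varphi=\partial_i(Z^{ij}\partial_j\varphi)-U\varphi$. The energy of a static fluctuation is $Q/2$, and for a healthy solution the lowest squared frequency is $\omega_0^2$, where
\begin{equation}
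Q(\varphi)=\int\ud^3x\,\big(Z^{ij}\partial_i\varphi\partial_j\varphi+U\varphi^2\big),\qquad
\omega_0^2=\inf_{\varphi\in C_c^\infty\setminus\{0\}}\frac{Q(\varphi)}{\int\ud^3x\,W\varphi^2}.\label{Q}
\end{equation}
If $\omega_0^2<0$, the spectral theorem gives normalizable fluctuations which grow at any rate below $|\omega_0|$. The zero-mode argument of Refs.~\cite{Endlich,CMST} needs $U=0$.

\section{Beyond the zero-mode argument}\label{sec:tools}

\subsection{The branches of the galileon equation}

We write $\lambda\le\mu$ if $\lambda_a\le\mu_a$ for every $a$. Two points of $\Gamma$ can be ordered in this way, as happens when an (A)dS galileon has two healthy vacua. The following lemma says that they then lie on different branches.

\begin{lemma}\label{lem:branch}
For any real $c_0,\dots,c_4$, if $\lambda$ and $\mu$ lie on the same branch and $\lambda\le\mu$, then $\lambda=\mu$.
\end{lemma}

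\begin{proof}
Single out one variable, $z=\lambda_0$, and write
\begin{equation}
F=\sum_{n=0}^3a_n(z)\,e_n(\lambda_1,\lambda_2,\lambda_3),\qquad a_n(z)=c_n+c_{n+1}z .
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$ define
\begin{equation}
m_i=\frac{\partial^2F}{\partial\lambda_j\partial\lambda_l}=a_2+a_3\lambda_i,\qquad P(z)=a_2^2-a_1a_3,\qquad R(z)=a_2^3-3a_2P-a_0a_3^2 .
\end{equation}
Expanding the products gives the identities
\begin{align}
m_jm_l&=P+a_3F_i,\label{id1}\\
m_1m_2m_3-P\,(m_1+m_2+m_3)&=R+a_3^2F.\label{id2}
\end{align}

\emph{Step 1.} Suppose that $\lambda\le\mu$ are distinct points of $\Gamma$ with $\lambda_0=\mu_0=z_0$. We claim that
\begin{equation}
m_i(\lambda)<0<m_i(\mu)\quad(i=1,2,3),\qquad a_3(z_0)>0,\qquad P(z_0)>0.\label{step1}
\end{equation}
Let $d_i=\mu_i-\lambda_i\ge0$, and let $\mathbf d_i$ be the displacement by $d_i$ along the $i$th axis. Since $F$ is affine in each variable, whenever $d_i>0$ we have
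\begin{equation}
F(\lambda+\mathbf d_i)=d_iF_i(\lambda)>0,\qquad F(\mu-\mathbf d_i)=-d_iF_i(\mu)<0 .\label{box}
\end{equation}
If only $d_i$ were non-zero, this would give $F(\mu)>0$. If only $d_i$ and $d_j$ were non-zero, $F$ would have both signs at the point $\lambda+\mathbf d_i=\mu-\mathbf d_j$. Hence all three $d_i$ are positive. Taking second differences and using Eq.~\eqref{box},
\begin{align}
d_jd_l\,m_i(\lambda)&=F(\mu-\mathbf d_i)-F(\lambda+\mathbf d_j)-F(\lambda+\mathbf d_l)<0,\\
d_jd_l\,m_i(\mu)&=F(\lambda+\mathbf d_i)-F(\mu-\mathbf d_j)-F(\mu-\mathbf d_l)>0 .
\end{align}
It follows that $a_3d_i=m_i(\mu)-m_i(\lambda)>0$. Both $m_1m_2m_3$ and $m_1+m_2+m_3$ are negative at $\lambda$ and positive at $\mu$, while the right side of Eq.~\eqref{id2} is the same at the two points. This forces $P(z_0)>0$ and proves Eq.~\eqref{step1}.

\emph{Step 2.} We show that two such points cannot be joined by a path in $\Gamma$. Suppose they can. Let $J$ be the maximal open interval containing $z_0$ on which $a_3>0$ and $P>0$. At a finite endpoint of $J$, at least one of $a_3$ and $P$ vanishes.

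They cannot both vanish at an endpoint $z_*$ which the path reaches. If they did, then $a_2(z_*)=0$, so $a_1(z_*)=F_i>0$ at that point of the path. We would also have $a_2=c_3(z-z_*)$ and $a_3=c_4(z-z_*)$, with $c_4\neq0$ because $a_3>0$ on $J$. Then
\begin{equation}
P=c_3^2(z-z_*)^2-a_1(z)\,|c_4|\,|z-z_*|
\end{equation}
would be negative for $z\in J$ near $z_*$, contrary to the definition of $J$.

By Eq.~\eqref{id1}, at every point of the path with $z\in\bar J$ the three $m_i$ are therefore non-zero and share a sign $\epsilon$. At an endpoint $z_*$, this sign depends on $z_*$ alone. Indeed, if $a_3(z_*)=0$ then $m_i=a_2(z_*)$, and if $P(z_*)=0$ then $m_1m_2m_3=R(z_*)$ by Eq.~\eqref{id2}. Where the path lies beyond an endpoint, define $\epsilon$ to be the sign belonging to that endpoint. Then $\epsilon=\pm1$ is continuous along the whole path, and so is constant. But Eq.~\eqref{step1} gives $\epsilon=-1$ at $\lambda$ and $\epsilon=+1$ at $\mu$, a contradiction.

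\emph{Step 3.} Fix $\mu$, and let $O$ be the set of points $\lambda\ne\mu$ on its branch with $\lambda\le\mu$. Branches are path connected and $F$ is symmetric, so by Step 2 no such $\lambda$ shares a coordinate with $\mu$. Hence $O$ is defined by the strict inequalities $\lambda_a<\mu_a$, and is open in the branch. It is also closed: $F$ is strictly increasing in each variable near $\mu$, so $\mu$ is not a limit point of $O$. The branch is connected and $\mu\notin O$, so $O$ is empty.
\end{proof}

To apply the lemma we list the eigenvalues of $S$ in increasing order. The ordered list depends continuously on position, so a healthy solution stays on a single branch.

\subsection{Nodes of symmetry modes}

Our second tool expresses the familiar fact that a ground state has no nodes. The cutoff method is standard; see, for example, Ref.~\cite{BCN}. We give a version which allows the gradient term to degenerate.

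\begin{lemma}\label{lem:node}
Let $q(\varphi)=\int(Z^{ij}\partial_i\varphi\partial_j\varphi+V\varphi^2)$ have smooth coefficients and be non-negative on $C_c^\infty(\Omega)$, where $\Omega\subset\mathbb R^d$ is open. Let $\psi$ be a smooth solution of $\partial_i(Z^{ij}\partial_j\psi)=V\psi$. Suppose there are $\chi_n\in C^\infty_c(\Omega)$, eventually equal to one on each compact set, with $\int\psi^2|Z^{ij}\partial_i\chi_n\partial_j\chi_n|\to0$. Then on each connected open set where $Z^{ij}$ is positive definite, $\psi$ vanishes either nowhere or identically.
\end{lemma}

\begin{proof}
By approximation, $q\ge0$ on Lipschitz functions of compact support. Let $\psi_+=\max(\psi,0)$. Multiplying the equation by $\chi^2\psi_+$ and integrating by parts gives
\begin{equation}
q(\chi\psi_+)=\int\psi_+^2\,Z^{ij}\partial_i\chi\partial_j\chi ,\label{gs}
\end{equation}
so $q(\chi_n\psi_+)\to0$. For a test function $\zeta$ and large $n$, the Cauchy--Schwarz inequality for the bilinear form of $q$ gives $q(\psi_+,\zeta)^2\le q(\chi_n\psi_+)\,q(\zeta)\to0$. Thus $\psi_+$ is a non-negative weak solution. By Harnack's inequality \cite[Thm.~8.20]{GT}, it is either positive or identically zero on each connected open set where $Z^{ij}>0$. The same applies to $(-\psi)_+$.
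\end{proof}

\section{No-go theorems for generalized galileons}\label{sec:nogo}

\begin{theorem}\label{th:main}
Consider the galileon, DBI, conformal, conformal DBI, AdS or AdS DBI theory, with arbitrary couplings. Let $\pi$ be a static $C^2$ solution on all of space, with $\pi$, $\nabla\pi$ and $\nabla\nabla\pi$ bounded in static orthonormal frames. If $\pi$ is uniformly healthy, then it is constant.
\end{theorem}

A lump which approaches a healthy vacuum at infinity, together with its first two derivatives, satisfies the bounds. By compactness it is uniformly healthy as soon as it is healthy. Every non-trivial lump therefore has $F_a\le0$ somewhere. The same is true of bubbles, and of strings and walls which are homogeneous along their worldvolume and approach healthy vacua away from it.

The proof begins in the same way for all six theories. Let $\mathcal K$ be the closure of the set of ordered eigenvalue lists taken by the solution. It is a compact connected subset of $\Gamma$, so it lies in one branch. Let $p_+=\sup\pi$ and $p_-=\inf\pi$.

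Since these values need not be attained, we use Omori's device \cite{Omori}. Take $B=\sqrt{1+|\mathbf x|^2}$ in flat space and $B=\ln N$ in AdS. In both cases $B\geq0$ tends to infinity and has bounded spatial gradient and Hessian. At a maximum of $\pi-\varepsilon B$ we have $|\nabla\pi|=O(\varepsilon)$, and the spatial Hessian of $\pi$ is bounded above by $O(\varepsilon)$. As $\varepsilon\to0$, the value of $\pi$ there tends to $p_+$. The time component is also small, because
\begin{equation}
\nabla^t\nabla_t\pi=\frac{\nabla N\cdot\nabla\pi}{N},\qquad|\nabla N|\le N .
\end{equation}
At these points Eqs.~\eqref{SDBI}--\eqref{Sconf} give
\begin{equation}
S^\mu{}_\nu=s(p_+)\,\delta^\mu_\nu+f(p_+)^{-2}\,\nabla^\mu\nabla_\nu\pi+o(1).
\end{equation}
Passing to a subsequence, we obtain $\lambda\in\mathcal K$ with $\lambda\le s(p_+)\mathbf 1$, where $\mathbf 1=(1,1,1,1)$. The infimum similarly gives $\mu\in\mathcal K$ with $\mu\ge s(p_-)\mathbf 1$. In all six theories $s$ is non-increasing, so
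\begin{equation}
\lambda\le s(p_+)\mathbf 1\le s(p_-)\mathbf 1\le\mu .
\end{equation}
By Lemma~\ref{lem:branch} these are all equalities. Hence
\begin{equation}
s(p_+)=s(p_-),\qquad s(p_+)\mathbf 1\in\mathcal K.\label{key}
\end{equation}

\subsection{AdS galileons}

For the AdS and AdS DBI galileons, $s$ is strictly decreasing. Equation~\eqref{key} then gives $p_+=p_-$, which proves Theorem~\ref{th:main} in these cases. In particular, the ghost found in Ref.~\cite{CMST} between the two $\mathbb Z_2$ vacua reflects a general obstruction: no choice of couplings allows a healthy static wall between two healthy vacua.

\subsection{DBI and conformal galileons}

In the four flat theories $s$ is a constant. We will use Lemma~\ref{lem:branch} a second time to turn the field equation into uniformly elliptic inequalities.

For $\lambda\in\mathcal K$ put $\nu=\lambda-s\mathbf 1$ and $|\nu|=\max_a|\nu_a|$. There is a constant $\theta>0$ such that
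\begin{equation}
\max_a\nu_a\ge\theta|\nu|,\qquad\max_a(-\nu_a)\ge\theta|\nu|\qquad\text{on }\mathcal K.\label{cone}
\end{equation}
Near $\nu=0$ this holds because $s\mathbf 1\in\Gamma$, so that $F=0$ implies $\sum_a\nu_a=O(|\nu|^2)$. Away from $\nu=0$ it follows from compactness, since by Lemma~\ref{lem:branch} every non-zero $\nu$ has entries of both signs.

Equations~\eqref{SDBI}--\eqref{Sconf} give, in all four theories,
\begin{equation}
S_\mn-s\,\hat g_\mn=\gamma\,\partial_\mu\partial_\nu\pi+O(|\nabla\pi|^2).
\end{equation}
For the conformal DBI theory, for example, the remainder is $(\gamma-1)f^2\eta_\mn+(2\gamma-1)\partial_\mu\pi\partial_\nu\pi$. The factor $\gamma$ and the metric $\hat g_{ij}$ are bounded above and below by positive constants. Let $\sigma_\pm$ be the largest eigenvalue of $\pm\partial_i\partial_j\pi$, or zero if that eigenvalue is negative. Comparing Rayleigh quotients, we find a constant $C$ with
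\begin{equation}
\max_a(\pm\nu_a)\le C\big(\sigma_\pm+|\nabla\pi|^2\big),\qquad\sigma_\pm\le C\big(|\nu|+|\nabla\pi|^2\big).
\end{equation}
Together with Eq.~\eqref{cone}, this gives a constant $M\ge1$ for which
\begin{equation}
\sigma_+\le M\big(\sigma_-+|\nabla\pi|^2\big),\qquad\sigma_-\le M\big(\sigma_++|\nabla\pi|^2\big).\label{pucci}
\end{equation}

Let $A^{ij}(\mathbf x)$ be the symmetric matrix equal to $1$ on the positive eigenspaces of $\partial_i\partial_j\pi$ and to $3M$ on the others. It is measurable and uniformly elliptic. The first inequality in Eq.~\eqref{pucci} gives
\begin{equation}
A^{ij}\partial_i\partial_j\pi\le3\sigma_+-3M\sigma_-\le3M|\nabla\pi|^2\le3M\,A^{ij}\partial_i\pi\partial_j\pi .
\end{equation}
Therefore $h=1-e^{-3M(\pi-p_-)}$ satisfies $A^{ij}\partial_i\partial_jh\le0$, with $h\ge0$ and $\inf h=0$. The Krylov--Safonov weak Harnack inequality \cite[Thm.~9.22]{GT} states that such a function obeys
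\begin{equation}
\Big(\frac1{|B_r|}\int_{B_r}h^{\kappa}\Big)^{1/\kappa}\le C'\inf_{B_r}h
\end{equation}
on balls $B_r$, where $\kappa>0$ and $C'$ depend only on the dimension and the ellipticity constants. The right side tends to zero as $r\to\infty$.

Suppose that $p_+>p_-$, and let $\bar p$ be their midpoint. We have shown that the fraction of $B_r$ on which $\pi\ge\bar p$ tends to zero. Applying the same argument to $-\pi$, with the second inequality in Eq.~\eqref{pucci}, shows that the fraction on which $\pi\le\bar p$ also tends to zero. This is impossible, so $p_+=p_-$ and Theorem~\ref{th:main} is proved.

\subsection{dS galileons}

In de Sitter space $s$ is increasing, and we need a different argument. We call a static solution \emph{regular} if it is a smooth function of $\mathbf x$ on the closed ball $|\mathbf x|\le1$. Such a function defines a smooth field on the Euclidean section
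\begin{equation}
S^4=\{(Y,\mathbf x)\in\mathbb R^2\times\mathbb R^3:\ |Y|^2+|\mathbf x|^2=1\},
\end{equation}
invariant under rotations of $Y$. Because the field is static, the eigenvalues of $S$ are the same in both signatures. We require health on the closed ball, including the horizon.

Stability needs some care, since fluctuations of any healthy vacuum obey $(\Box+4)\varphi=0$. This has the growing solution $Ne^t$, which is a symmetry transformation, and the vacuum has $\omega_0^2=-1$. The appropriate stability condition is therefore $\omega_0^2\ge-1$.

\begin{theorem}\label{th:dS}
For arbitrary couplings, let $\pi$ be a regular healthy static solution of the dS galileon, or of the dS DBI galileon with bulk M$_5$ or AdS$_5$. Then $\pi$ is the image of a vacuum under a symmetry of the theory. With bulk dS$_5$ the same holds unless $\omega_0^2<-1$, in which case the solution has an instability faster than $e^t$.
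\end{theorem}

\subsubsection{Solutions with $\omega_0^2\ge-1$}

We first prove the conclusion in all four theories under this assumption. It says that $q(\varphi)=Q(\varphi)+\int W\varphi^2$ is non-negative.

The functions $X^+=Ne^t$ and $X_{\mathbf e}=\mathbf e\cdot\mathbf x$, for a constant vector $\mathbf e$, obey $\nabla_\mu\nabla_\nu X=-g_\mn X$. Hence $\xi=X^+\nabla X_{\mathbf e}-X_{\mathbf e}\nabla X^+$ is a Killing vector. Using $g^{ij}=\delta^{ij}-x^ix^j$, its action on the static field is
\begin{equation}
\xi^\mu\partial_\mu\pi=e^t\psi_{\mathbf e},\qquad\psi_{\mathbf e}=N\,e^i\partial_i\pi .
\end{equation}
This solves Eq.~\eqref{lin}, so $\psi_{\mathbf e}$ solves the equation of Lemma~\ref{lem:node} with $V=U+W$.

Choose radial cutoffs which fall from one to zero in the shell $1-2\varepsilon<|\mathbf x|<1-\varepsilon$. There $\psi_{\mathbf e}^2=O(\varepsilon)$. Regularity bounds $Z^{ij}$ by a multiple of $g^{ij}$, so $Z^{ij}\partial_i\chi\partial_j\chi=O(\varepsilon^{-1})$. The shell has volume $O(\varepsilon)$, so the cutoff integral is $O(\varepsilon)$ and the lemma applies. At any interior point, $\psi_{\mathbf e}$ vanishes for a two-dimensional space of vectors $\mathbf e$. These modes must vanish identically, so $\pi$ depends on a single Cartesian coordinate.

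On $S^4$ the field is then SO(4) invariant. We may write $\hat g=\ud\ell^2+r(\ell)^2\ud\Omega_3^2$, with $r=0$ only at the two poles. The eigenvalues of $S$ are $(\lambda_\parallel,\lambda_\perp,\lambda_\perp,\lambda_\perp)$, and they satisfy
\begin{equation}
\frac{\ud\lambda_\perp}{\ud\ell}=(\lambda_\parallel-\lambda_\perp)\frac1r\frac{\ud r}{\ud\ell}.\label{codazzi}
\end{equation}
For the branes this is the Codazzi equation. For the dS galileon it follows directly from $r=\sin\ell$, $\lambda_\parallel=\pi''+\pi$ and $\lambda_\perp=\pi'\cot\ell+\pi$.

Let $\Phi(y)=F(y,y,y,y)$. Since $F$ is symmetric and affine in each variable,
\begin{equation}
F=\Phi(\lambda_\perp)+\tfrac14(\lambda_\parallel-\lambda_\perp)\Phi'(\lambda_\perp),\qquad\frac{\partial F}{\partial\lambda_\parallel}=\tfrac14\Phi'(\lambda_\perp)>0 .\label{Fsym}
\end{equation}
Equations~\eqref{codazzi} and \eqref{Fsym} give
\begin{equation}
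\frac{\ud}{\ud\ell}\big[r^4\Phi(\lambda_\perp)\big]=4r^3\frac{\ud r}{\ud\ell}\,F=0 .
\end{equation}
The bracket vanishes at the poles, so $\Phi(\lambda_\perp)=0$ everywhere. Then Eq.~\eqref{Fsym} gives $\lambda_\parallel=\lambda_\perp$, and Eq.~\eqref{codazzi} shows that their common value $\lambda_*$ is constant.

For the dS galileon, $S=\lambda_*g$ means that $\pi=\lambda_*+\mathbf b\cdot\mathbf x$, which is a galileon shift of a vacuum. For the branes, the Euclidean brane is closed and totally umbilic, so it is a round sphere. Its center is fixed by the rotations of $Y$, and can be moved to $\pi=0$ by a bulk isometry commuting with them. That isometry continues to a Lorentzian symmetry which maps the solution to a constant.

This proves the statement for the dS$_5$ bulk. It remains to remove the assumption on $\omega_0^2$ in the other three theories.

\subsubsection{The dS galileon}

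The shift $\delta\pi=Ne^t$ leaves the tensor \eqref{Sgal} unchanged, so it solves Eq.~\eqref{lin} on every background. Since $N>0$ inside the horizon, any test function can be written as $\chi N$. The identity \eqref{gs} then gives
\begin{equation}
q(\chi N)=\int N^2Z^{ij}\partial_i\chi\partial_j\chi\ge0 .
\end{equation}
Thus $\omega_0^2\ge-1$ holds automatically for a healthy solution.

\subsubsection{Branes in M$_5$ and AdS$_5$}

The Euclidean brane is now a radial graph over $S^4$, and hence a closed, connected, embedded hypersurface of $\mathbb R^5$ or $\mathbb H^5$. The eigenvalues of $S$ are its principal curvatures, up to an overall sign.

Alexandrov's reflection method \cite{Alex} shows that such a hypersurface is a round sphere, provided the following tangency principle holds. If a piece of the hypersurface and a reflected piece touch with the same outward normal, and one lies on one side of the other, then they coincide near the point of contact. The contact may be interior, or may be on the reflecting hyperplane, where the two pieces share a boundary.

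To verify this, write the pieces as graphs over their common tangent space. The difference of the graphs vanishes to first order at the point, and has one sign on a neighborhood or a half-neighborhood. In either case its Hessian is semi-definite, because a quadratic form is even. The two shape operators are therefore ordered as matrices, and so are their ordered eigenvalue lists. Reflection preserves these lists, so both lie on the same branch. By Lemma~\ref{lem:branch} they are equal. The difference of the shape operators is then semi-definite and traceless, and so it vanishes.

The two graphs thus agree to second order at the point. They solve the same smooth equation, which is elliptic there because $F_a>0$. Near the point their difference consequently solves a linear, uniformly elliptic equation with bounded coefficients. Hopf's strong maximum principle and boundary point lemma \cite[Sec.~3.2]{GT} show that the difference vanishes. The brane is therefore a round sphere, which completes the proof of Theorem~\ref{th:dS}.

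\section{Generalized galileons with a potential}\label{sec:pot}

An added potential destroys the form \eqref{eom}, and Ref.~\cite{CMST} noted that it can evade both the zero-mode and the scaling arguments. In flat space it nevertheless cannot produce a stable lump. The following statement also allows $Z^{ij}$ to degenerate in the core, so for the flat theories it covers the marginal case $F_i=0$ left out of Theorem~\ref{th:main}.

\begin{theorem}\label{th:pot}
Consider any Poincar\'e-invariant theory of one scalar in $d\geq2$ spatial dimensions whose Euler--Lagrange equation is smooth and of second order. Let $\pi$ be a smooth static solution with $\nabla\pi\in L^2$, such that $\pi-p$ and its first two derivatives tend to zero at infinity. Suppose that $Z^{ij}$ is positive definite in the vacuum $p$. If $\pi$ is not constant, then $Q(\varphi)<0$ for some $\varphi\in C_c^\infty$.
\end{theorem}

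\begin{proof}
Suppose that $Q\ge0$. The translation modes $\psi_{\mathbf e}=\mathbf e\cdot\nabla\pi$ are square integrable and $Z^{ij}$ is bounded, so Lemma~\ref{lem:node} applies with cutoffs $\chi(\mathbf x/n)$. We have $Z^{ij}>0$ outside some ball, and that exterior is connected because $d\ge2$. Let $D$ be the component of $\{Z^{ij}>0\}$ which contains it.

Choose $\mathbf e\neq0$ orthogonal to $\nabla\pi$ at one point of $D$. By the lemma, $\psi_{\mathbf e}=0$ throughout $D$. From every point outside the ball, one of the two rays parallel to $\mathbf e$ reaches infinity without entering the ball. Hence $\pi=p$ outside the ball.

Every translation mode now has a zero in $D$, so all of them vanish on $D$, and $\pi=p$ there. By continuity, $Z^{ij}$ takes its vacuum value on the closure of $D$. Thus $D$ is closed as well as open, and $\pi=p$ everywhere.
\end{proof}

\section{Moving solitons}\label{sec:move}

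Profiles moving at the speed of light have no rest frame and escape these theorems \cite{MX,Bab}. In Ref.~\cite{CMST}, a plane-wave analysis of the cubic theories in $1+1$ dimensions found the DBI solitons to be stable, but gave a growing mode for the conformal ones. In fact the fluctuation equation can be solved exactly. For the ordinary galileon this was done using galileon duality \cite{KN}; see also Ref.~\cite{dRFT}. The derivation below applies to any Poincar\'e-invariant theory with a smooth second-order Euler--Lagrange equation for which every constant is a solution.

Let $u=x^0+x^1$, $v=x^0-x^1$ and $\ell_\mu=\partial_\mu u$, and take $\pi=b(u)$. A boost rescales $\ell_\mu$ by an arbitrary positive factor. Any Lorentz scalar built smoothly from $\pi$ and its derivatives therefore has the value it would have for the constant field $b$. In particular $\mathcal E=0$, so every profile is a solution.

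The tensor $Z^\mn$ is invariant under the Lorentz transformations fixing $\ell_\mu$, which implies
\begin{equation}
Z^\mn=\alpha(u)\,\eta^\mn+\beta(u)\,\ell^\mu\ell^\nu .
\end{equation}
Its trace is a scalar, so $\alpha(u)$ is the kinetic coefficient of the vacuum $p=b(u)$. We assume it is positive. Since every function of $u$ solves Eq.~\eqref{lin}, we also have $U=0$. Including the transverse directions $\mathbf y$, the fluctuation equation is
\begin{equation}
\alpha\big(-4\partial_u\partial_v+\nabla_{\mathbf y}^2\big)\varphi-2\alpha'\partial_v\varphi+4\beta\,\partial_v^2\varphi=0 .
\end{equation}
The substitution $\varphi=\alpha^{-1/2}\tilde\varphi$ removes the first-derivative term, and a $u$-dependent shift of $v$ removes the last term. The general solution is
\begin{equation}
\varphi=\frac{\Psi\big(u,\,v+\Theta(u),\,\mathbf y\big)}{\sqrt{\alpha(u)}},\qquad\Theta'=\frac\beta\alpha,\qquad\Box\Psi=0 .\label{exact}
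\end{equation}

For a bounded profile, $\alpha$ is bounded above and below by positive constants. The amplitude of every fluctuation is then within fixed factors of that of a free wave, and the soliton is linearly stable. If $b$ equals the same constant on both sides of a finite interval, a wave crossing the soliton emerges unchanged except for a constant shift of $v$.

For the conformal galileon $\alpha\propto e^{-2b}$, whatever the higher couplings are, so $\varphi\propto e^{b}\Psi$. The local growth found in Ref.~\cite{CMST} comes from this prefactor. It amplifies a wave by at most $e^{\sup b-\inf b}$, and is undone as the wave leaves the lump. This conclusion concerns the scalar by itself, with data on a surface that is spacelike for $Z^\mn$, such as $u+v+\Theta=0$. It does not address the further condition on $Z^{tt}$ discussed in Ref.~\cite{CMST} for couplings to matter.

\section{Conclusions}\label{sec:concl}

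The potential in the fluctuation energy of the conformal and (A)dS galileons invalidates the zero-mode argument, but it does not allow stable static solitons. For arbitrary couplings, the flat and AdS theories have no non-constant bounded static solution that is uniformly healthy. The regular, healthy and stable static solutions of the dS theories are vacua up to symmetry. In flat space an added potential does not stabilize a lump, while the solitons moving at the speed of light are linearly stable, including the conformal ones.

Several questions lie outside these results. On curved space we have not treated solutions on which a kinetic or gradient coefficient touches zero. For the brane in dS$_5$ we have shown that healthy non-vacuum solutions are unstable, but not that they are absent. The proof of Lemma~\ref{lem:branch} uses the fact that there are four eigenvalues, and we do not know whether the lemma holds in higher dimensions. Time-periodic solutions, theories with several fields, and the non-linear stability of moving solitons are also not covered.

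\appendix
\section{Generalized galileon equations of motion}\label{app}

The DBI theories describe a brane at $\rho=\pi(x)$ in a bulk of constant curvature $k_5$, with metric $\ud\rho^2+f(\rho)^2g_\mn\ud x^\mu\ud x^\nu$. The induced metric is $\hat g$ of Eq.~\eqref{SDBI}, and the extrinsic curvature is $K_\mn=-S_\mn$ \cite[Eqs.~(13) and (21)]{GHT}. By the Gauss equation, the five actions \cite[Eq.~(29)]{GHT} span the same space as the enclosed volume and the integrals $\int\sqrt{-\hat g}\,e_n(K)$ with $n=0,\dots,3$.

Under a normal displacement $\zeta$, the volume changes by $\int\sqrt{-\hat g}\,\zeta$. Reilly's formula \cite{Reilly}, whose derivation does not depend on the signature of the brane, gives
\begin{equation}
\delta\int\sqrt{-\hat g}\,e_n(K)=\int\sqrt{-\hat g}\,\big[(n+1)\,e_{n+1}(K)-k_5(5-n)\,e_{n-1}(K)\big]\zeta ,
\end{equation}
with $e_{-1}=0$. Since $\zeta=\gamma\,\delta\pi$ and $\sqrt{-\hat g}=\sqrt{-g}\,f^4/\gamma$, the general equation of motion is Eq.~\eqref{eom}.

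The span of the $e_n(S)$ is unchanged when $S^\mu{}_\nu$ is shifted by a constant multiple of $\delta^\mu_\nu$. The limiting theories are obtained by making such a shift and keeping the leading term of each $e_n$. For the small-field limits, put $\pi=p+\delta\pi$ and use $f'^2-ff''=k$ to find
\begin{equation}
S^\mu{}_\nu-s(p)\delta^\mu_\nu=f(p)^{-2}\big(\nabla^\mu\nabla_\nu\delta\pi+k\,\delta\pi\,\delta^\mu_\nu\big)+O(\delta\pi^2).
\end{equation}
This gives Eq.~\eqref{Sgal}. For the conformal galileon, take $f=e^{-\pi}$ and keep the two-derivative terms of $S_\mn-\hat g_\mn$. The result is Eq.~\eqref{Sconf}, the Schouten tensor of $e^{-2\pi}\eta_\mn$; compare Ref.~\cite{CST}. As a check,
\begin{align}
e^{-4\pi}e_1&=e^{-2\pi}\big(\Box\pi-(\partial\pi)^2\big),\\
2e^{-4\pi}e_2&=(\Box\pi)^2-\partial_\mu\partial_\nu\pi\,\partial^\mu\partial^\nu\pi-(\partial\pi)^2\Box\pi-2\,\partial^\mu\pi\,\partial^\nu\pi\,\partial_\mu\partial_\nu\pi ,
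\end{align}
which are the quadratic and cubic conformal galileon equations of Ref.~\cite{CMST}.

\end{document}
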